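\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
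\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hX}{\hat{X}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}

\begin{document}
\title{Sharp generic vanishing for continuously regular sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,H)$ be a polarized smooth projective variety of irregularity $q$. For $1\le\delta\le q$ we define a base locus $B_\delta(H)$ from the divisors algebraically equivalent to $H$. We prove that a continuously $k$--regular coherent sheaf $\cF$ satisfies $\codim V^i(\cF)\ge (i-k)\delta+1$ whenever $i\geq\max\{k,1\}$ and $i>\dim B_\delta(H)$. Both the bound and the range are optimal. The case $\delta=q$, $B_q(H)=\emptyset$ contains Raychaudhury's generic vanishing theorem. We also determine exactly the polarized surfaces for which the conclusion of that theorem holds, and those for which the generic vanishing question of Mustopa and Raychaudhury has an affirmative answer: both properties can be tested on the curves in $X$. The test is exact in any dimension if $\dim B_\delta(H)\le 1$, and we show that it can fail if $\dim B_\delta(H)=2$.
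\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ with an ample line bundle $H$, and assume that $\hX:=\Pic^0(X)$ has dimension $q\ge1$. The positivity of a coherent sheaf $\cF$ on $X$ can be measured by twisting with multiples of $H$, which leads to Castelnuovo--Mumford (CM) regularity. It can also be measured by the size of the loci
$$V^i(\cF):=\{\beta\in\hX\mid H^i(\cF\otimes\beta)\neq0\},$$
which leads to the generic vanishing theory of Green--Lazarsfeld, Hacon and Pareschi--Popa (\cite{GL1}, \cite{GL2}, \cite{Hac}, \cite{PP1}, \cite{PP2}). This article is about the extent to which the first measure controls the second.

Following Mustopa \cite{Mus}, we call $\cF$ {\it continuously $k$--regular} if $V^i(\cF((k-i)H))\neq\hX$ for all $i\ge1$. The question below was raised in \cite{Mus} for $k=0,1$, and by Raychaudhury in general.

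\begin{question}\label{q}
(\cite[Question 1.2]{Ray}) Suppose that $H$ is globally generated and that $\cF$ is torsion--free and continuously $k$--regular, with $0\le k\le n$. Is $\codim V^i(\cF)\ge i-k+1$ for all $i\ge1$?
\end{question}

For $k=1$ this asks whether $\cF$ is GV, and for $k=0$ whether it is M--regular. The closest earlier results are the following.
\begin{itemize}
\item[--] For $k=1$, Mustopa proved the inequality for $i=n$ when $V^0(H)$ contains a sufficiently positive curve (\cite[Theorems A and B]{Mus}). This covers many surfaces. He also treated certain ruled threefolds.
\item[--] Raychaudhury proved that $V^i(\cF)=\emptyset$ for all $i>k$ if $H=H_1+\alb_X^*H_2$, with $H_1$ globally generated and $H_2$ ample on $\Alb(X)$ (\cite[Theorem A]{Ray}).
\end{itemize}
For semihomogeneous bundles on abelian varieties, see \cite{KM}.

These two results lie at opposite ends of a single family of inequalities. For $1\le\delta\le q$, say that a closed subset of $\hX$ is {\it $\delta$--large} if it meets every subvariety of codimension $\delta$. For instance, a curve generating $\hX$ is $1$--large, while only $\hX$ is $q$--large. For $x\in X$, let $W_x\subseteq\hX$ be the closure of the set of $\beta$ such that $H+\beta$ has a section not vanishing at $x$, and put
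$$B_\delta(H):=\{x\in X\mid W_x\text{ is not $\delta$--large}\}.$$
We obtain closed sets $B_1(H)\subseteq\dots\subseteq B_q(H)$. The last one is the locus where $H$ fails to be continuously globally generated in the sense of \cite{PP1}. Our first result requires neither global generation of $H$ nor torsion--freeness of $\cF$.

\begin{thmA}
Let $(X,H)$ be a polarized smooth projective variety and let $1\le\delta\le q$. Let $\cF$ be a continuously $k$--regular coherent sheaf, where $k\in\ZZ$. Then
\begin{equation}\label{bound}
\codim V^i(\cF)\ge (i-k)\delta+1
\end{equation}
for every $i\ge\max\{k,1\}$ such that $i>\dim B_\delta(H)$. In particular, Question \ref{q} has an affirmative answer if $B_1(H)$ is finite, and $V^i(\cF)=\emptyset$ for all $i>\max\{k,0\}$ if $B_q(H)$ is finite.
\end{thmA}

The hypothesis of \cite[Theorem A]{Ray} implies $B_q(H)=\emptyset$, because a general translate of a divisor in $|H_2|$ misses $\alb_X(x)$. It forces $H+\beta$ to be effective for every $\beta$, whereas for $\delta=1$ a one--parameter family of divisors can suffice.

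Next we look for necessary conditions. By a {\it curve} in $X$ we mean a closed subscheme of pure dimension one without embedded points, possibly reducible or non--reduced. Consider the following properties of $(X,H)$.
\begin{itemize}
\item[$(G_\delta)$] Inequality \eqref{bound} holds for all $k\in\ZZ$, all continuously $k$--regular coherent sheaves $\cF$, and all $i\ge\max\{k,1\}$.
\item[$(G'_\delta)$] $\codim V^1(\cE)>\delta$ for every continuously $0$--regular vector bundle $\cE$.
\item[$(C_\delta)$] $V^0(H|_\Gamma)\subseteq\hX$ is $\delta$--large for every curve $\Gamma\subseteq X$.
\end{itemize}

\begin{thmB}
Let $(X,H)$ be a polarized smooth projective variety and let $1\le\delta\le q$.
\begin{itemize}
\item[(1)] We have $(G_\delta)\iff(G'_\delta)\implies(C_\delta)$.
\item[(2)] If $(C_\delta)$ holds, then $\dim B_\delta(H)\le n-1$, and Theorem A holds with $i\ge\dim B_\delta(H)$ in place of $i>\dim B_\delta(H)$.
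\end{itemize}
In particular, the three properties are equivalent if $n\le2$ or if $\dim B_\delta(H)\le1$.
\end{thmB}

By (1), Question \ref{q} has an affirmative answer for $(X,H)$ if and only if $(G_1)$ holds, and its case $k=0$ implies all the other cases. Likewise, the conclusion of \cite[Theorem A]{Ray} is equivalent to $(G_q)$. For surfaces we therefore have a complete classification:
\begin{itemize}
\item the conclusion of \cite[Theorem A]{Ray} holds if and only if $H^0(\Gamma,H+\beta)\ne0$ for every curve $\Gamma\subseteq X$ and every $\beta\in\hX$;
\item Question \ref{q} has an affirmative answer for all $k$ if and only if $V^0(H|_\Gamma)$ meets every divisor of $\hX$, for every curve $\Gamma\subseteq X$.
\end{itemize}

The next result shows that the numerical statements above cannot be improved.

\begin{thmC}
Let $n\ge2$ and $q\ge1$. There exist pairs $(X,H)$, with $H$ ample and globally generated, of each of the following kinds.
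\begin{itemize}
\item[(1)] Given $1\le\delta\le q$: $X$ has dimension $n$ and irregularity $q$, and $B_\delta(H)=\emptyset$. For each $0\le k\le n$, some continuously $k$--regular bundle gives equality in \eqref{bound} for all $\max\{k,1\}\le i\le n$ with $(i-k)\delta<q$.
\item[(2)] Given $1\le b\le n$: $X$ has dimension $n$ and irregularity $q$, and $\dim B_\delta(H)=b$ for all $\delta$. For some continuously $0$--regular bundle $\cE$, each of $V^1(\cE),\dots,V^b(\cE)$ contains a divisor.
\item[(3)] A surface of irregularity one that satisfies $(G_1)$ although $\dim B_1(H)=1$, and a threefold of irregularity one with $\dim B_1(H)=2$ that satisfies $(C_1)$ but not $(G_1)$.
\end{itemize}
\end{thmC}

By (3), finiteness of $B_\delta(H)$ is not necessary for $(G_\delta)$, and $(C_\delta)$ is not sufficient in general. We do not have a geometric characterization of $(G_\delta)$ when $n\geq 3$ and $2\le\dim B_\delta(H)<n$.

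The hypothesis of Theorem A is easy to check in practice. The following extends \cite[Corollary C and Proposition 4.1]{Mus}, and the results of {\it loc.\ cit.}\ on Segre polarizations and symmetric squares, to all dimensions and all $k$.

\begin{corD}
Let $(X,H)$ be a polarized smooth projective variety.
\begin{itemize}
\item[(1)] If $H$ is globally generated and $H-K_X$ is nef and big, then $(G_q)$ holds. In particular, it holds for every globally generated polarization if $-K_X$ is nef.
\item[(2)] If $X=\PP(\cV)$ for an ample and globally generated bundle $\cV$ on a smooth curve, and $H=\cO_{\PP(\cV)}(1)$, then $(G_1)$ holds.
\item[(3)] Let $d\ge1$. Suppose that $X$ is a product of smooth curves and $H$ is an external product of line bundles of degree at least $d$, or that $X=C^{(n)}$ and $H$ is algebraically equivalent to $d(p+C^{(n-1)})$. Then $(G_{\min\{d,q\}})$ holds.
\end{itemize}
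\end{corD}

Several of our tools come from earlier work. Adding $V^0(H)$ to itself in order to bound support loci is Mustopa's idea, and he proposed in \cite{Mus} to extend it to all $i$. Cutting by members of $|H+\beta|$ is the basis of the proof in \cite{Ray}. We use many such members at once, through the Koszul complex familiar from Mumford's lemma (\cite[\S1.8]{Laz}, \cite[Lemma 3.2]{Tot}). The sets $W_x$ are close in spirit to Pareschi's generation by subvarieties \cite{Par}. Lemma \ref{spread} adapts the use of Fourier--Mukai transforms of very positive line bundles in \cite{Hac} and \cite{PP2}.

\subsection{Organization} Large subsets and three operations on support loci are discussed in \S\ref{prelim}. Theorems A and B are proved in \S\ref{main}, which ends with two variants concerning the case $k=1$ on surfaces. Theorem C is proved in \S\ref{examples}, and Corollary D in \S\ref{appl}.

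\subsection{Conventions} The ground field is $\mathbb{C}$. Subvarieties are closed and irreducible. We set $\dim\emptyset=-\infty$ and $\codim\emptyset=\infty$. Line bundles are often written additively, and pull--backs are omitted when they are clear. Projective bundles parametrize quotients. The loci $V^i$ of a sheaf on a subscheme of $X$ are taken in $\hX$, and those of a complex are defined by hypercohomology.

\section{Base loci and cohomological support loci}\label{prelim}

\subsection{Definitions and first properties} Since $y\in S+T$ if and only if $T$ meets $y-S$, a closed set $T$ is $\delta$--large if and only if $S+T=\hX$ for every subvariety $S$ of codimension $\delta$. In that case $-T$ is $\delta$--large as well. The notion is related to geometric non--degeneracy (see \cite{Deb}), but we need only the following elementary fact.

\begin{lemma}\label{sum}
If $T$ is $\delta$--large and $Z\subseteq\hX$ is a subvariety, then $\dim(Z\pm T)\ge\min\{q,\dim Z+\delta\}$.
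\end{lemma}

\begin{proof}
We may assume that $e:=q-\delta-\dim Z>0$. A proper subvariety $Z'$ is moved by some translation $c$. If $C$ is an irreducible curve through $0$ and $c$, then $\dim(Z'+C)=\dim Z'+1$. Hence there is a subvariety $S$ of dimension $e$ with $\dim(Z+S)=q-\delta$. Then $Z+S\pm T=\hX$, so $\dim(Z\pm T)\ge q-e$.
\end{proof}

\begin{example}\label{large}
(i) A $\delta$--dimensional complete intersection of ample divisors is $\delta$--large.

(ii) A closed set is $1$--large if and only if its image in every non--zero quotient of $\hX$ is infinite. Indeed, every prime divisor is the preimage of an ample divisor on such a quotient.

(iii) By Lemma \ref{sum}, a sum of $d$ sets that are $1$--large is $\min\{d,q\}$--large.
\end{example}

\begin{lemma}\label{closed}
The set $B_\delta(H)$ is closed. It is different from $X$ if and only if $V^0(H)$ is $\delta$--large.
\end{lemma}

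\begin{proof}
The effective divisors with class in $H+\hX$ are parametrized by a projective scheme. Let $\mathcal{D}_1,\dots,\mathcal{D}_m$ be its components, $T_l$ the image of $\mathcal{D}_l$ in $\hX$, and $F_l\subsetneq X$ the intersection of the members of $\mathcal{D}_l$. The members missing $x$ form an open subset of $\mathcal{D}_l$, which is non--empty exactly when $x\notin F_l$. Thus $W_x=\bigcup_{l:\,x\notin F_l}T_l$. It follows that $W_y\supseteq W_x$ for $y$ near $x$, and that $W_x\subseteq V^0(H)$ with equality for general $x$.
\end{proof}

\begin{definition}
{\bf (Non--regular locus)} For a coherent sheaf $\cF$ and $k\in\ZZ$, set
$$\Sigma_k(\cF):=\bigcup_{j\ge1}V^j(\cF((k-j)H)).$$
Thus $\cF$ is continuously $k$--regular if and only if $\Sigma_k(\cF)\ne\hX$.
\end{definition}

\subsection{Behavior of cohomological support loci} We describe the effect of three operations: restricting to a complete intersection, replacing a complex by a bundle, and tensoring with a Fourier--Mukai transform.

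\begin{lemma}\label{lef}
Let $P$ be a smooth projective variety, and let $L,D$ be line bundles such that $D$ and $D-L$ are ample. Let $Y$ be a positive--dimensional complete intersection of members of $|D|$, all the successive intersections being smooth. Then $H^j(P,L+\beta)\to H^j(Y,L+\beta)$ is bijective for all $j<\dim Y$ and $\beta\in\Pic^0(P)$.
\end{lemma}

\begin{proof}
Apply Kodaira vanishing to $L+\beta-D$ on each successive intersection.
\end{proof}

The next lemma is a standard syzygy construction.

\begin{lemma}\label{bundle}
Let $\cC$ be a bounded complex of coherent sheaves on $X$ with $\cH^j(\cC)=0$ for $j>0$, and let $m_0\in\ZZ$. There is a vector bundle $\cE$ such that $V^j(\cE(mH))=V^j(\cC(mH))$ for all $j\ge1$ and $m\ge m_0$.
\end{lemma}

\begin{proof}
Choose $l_0$ such that $(l_0+m_0)H-K_X$ is ample. Resolve the derived dual of $\cC$ by a bounded above complex of finite sums of bundles $\cO_X(-lH)$ with $l\ge l_0$. Dualizing gives a bounded below complex $I^\bullet\simeq\cC$ whose terms are sums of bundles $\cO_X(lH)$ with $l\ge l_0$. It is exact in positive degrees, so $\cE:=\ker(I^0\to I^1)$ is an $n$--th syzygy, hence locally free. We have an exact triangle $\cE\to\cC\to I^{<0}\to\cE[1]$. By Kodaira vanishing, $\HH^j(I^{<0}(mH+\beta))=0$ for all $j\ge0$, $m\ge m_0$ and $\beta\in\hX$. The assertion follows.
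\end{proof}

\begin{lemma}\label{spread}
Let $\cF$ be a coherent sheaf and let $S\subseteq\hX$ be a subvariety with $\Sigma_k(\cF)-S\ne\hX$. Fix $i\ge1$ and $m\in\ZZ$. There is a vector bundle $\cN$ such that $\cF\otimes\cN$ is continuously $k$--regular and
$$V^i(\cF(mH))-S\subseteq\bigcup_{j\ge i}V^j(\cF(mH)\otimes\cN).$$
\end{lemma}

\begin{proof}
Let $\cP$ be the restriction of a Poincar\'e bundle to $X\times S$, and let $M$ be ample on $S$. For $l\gg0$, the complex $\cN_l:={\bf R}p_{X*}(\cP\otimes p_S^*M^{\otimes l})$ is a vector bundle. For a coherent sheaf $\cG$ on $X$, put $\mathcal{R}^j(\cG):=R^jp_{S*}(p_X^*\cG\otimes\cP)$. The projection formula and Serre vanishing give
$$H^j(X,\cG\otimes\cN_l)=H^0(S,\mathcal{R}^j(\cG)\otimes M^{\otimes l})$$
for $l$ large in terms of $\cG$. So, for all large $l$, this group is zero if and only if $\mathcal{R}^j(\cG)=0$.

Choose $\beta_0\notin\Sigma_k(\cF)-S$. By base change, $\mathcal{R}^j(\cF((k-j)H+\beta_0))=0$ for all $j\ge1$. Hence $\cF\otimes\cN_l$ is continuously $k$--regular for $l\gg0$.

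If $\beta\in V^i(\cF(mH))-S$, base change shows that $\mathcal{R}^j(\cF(mH+\beta))\ne0$ for some $j\ge i$. Therefore $V^i(\cF(mH))-S$ is covered by the increasing sequence of closed sets
$$\bigcap_{l\ge l_0}\ \bigcup_{j\ge i}V^j(\cF(mH)\otimes\cN_l),\qquad l_0\gg 0.$$
As $\mathbb{C}$ is uncountable, it lies in one of them. Take $\cN=\cN_l$ with $l\gg0$.
\end{proof}

These lemmas produce regular bundles with large support loci. For a Cohen--Macaulay closed subscheme $Y\subseteq X$ of pure dimension $i\ge1$, put
$$\Lambda_k(Y):=\bigcup_{j=1}^{i}V^{i-j}(\cO_Y((j-k)H)).$$

\begin{corollary}\label{test}
If $S\subseteq\hX$ is a subvariety with $\Lambda_k(Y)+S\ne\hX$, then there is a continuously $k$--regular vector bundle $\cE$ on $X$ with $-S\subseteq V^i(\cE)$.
\end{corollary}

\begin{proof}
By Serre duality, $\Sigma_k(\omega_Y)=-\Lambda_k(Y)$ and $0\in V^i(\omega_Y)$. Apply Lemma \ref{spread} to $\omega_Y$ with $m=0$, noting that $\omega_Y\otimes\cN$ has no cohomology in degrees above $i$. Then apply Lemma \ref{bundle} to $\omega_Y\otimes\cN$.
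\end{proof}

\section{Continuous CM--regularity and codimension bounds}\label{main}

\subsection{Top cohomology and curves} The following lemma is needed only in the borderline case $i=\dim B_\delta(H)$.

\begin{lemma}\label{top}
Let $\cG$ be a coherent sheaf whose support has dimension at most $i$, where $i\ge1$, and let $Z\subseteq V^i(\cG)$ be a subvariety. There is a curve $\Gamma\subseteq X$ such that $Z-V^0(H|_\Gamma)\subseteq V^i(\cG(-H))$.
\end{lemma}

\begin{proof}
Suppose $i\ge2$, and take a general $D\in|mH|$ with $m\gg0$. Serre vanishing, which is uniform over $\hX$, gives
$$H^{i-1}(\cG(D)|_D\otimes L)\cong H^i(\cG\otimes L)\quad\text{for $L=\beta$ and $L=\beta-H$, for all }\beta\in\hX.$$
So we may assume $i=1$. After dividing by the largest subsheaf of finite length, we may also assume that $\cG$ is pure. Then $\cG':=\mathcal{E}xt^{n-1}(\cG,\omega_X)$ is pure of dimension one, and $H^1(\cG\otimes L)^\vee=H^0(\cG'\otimes L^{-1})$ for every line bundle $L$.

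For each $z\in Z$, choose a non--zero section of $\cG'(-z)$. It generates a subsheaf $\cO_{\Gamma_z}\subseteq\cG'(-z)$, where $\Gamma_z$ is a curve in the scheme--theoretic support of $\cG'$. A finite scheme--theoretic union of such curves is again a curve. Its degree is bounded by that of the support, and a strict inclusion of curves increases the degree. Hence, for every non--empty open $U\subseteq Z$, finitely many of the $\Gamma_z$ with $z\in U$ have a union $\Gamma_U$ containing all the others. Choose $U$ so that $\Gamma:=\Gamma_U$ is minimal. Then $\Gamma_{U'}=\Gamma$ for every non--empty open $U'\subseteq U$.

Let $0\ne\tau\in H^0(\Gamma,H+t)$. By the choice of $U$, we have $\tau|_{\Gamma_z}\ne0$ for a dense set of $z\in U$. For these $z$ we get $H^0(\cG'(H+t-z))\ne0$, that is, $z-t\in V^1(\cG(-H))$. This locus is closed, so it contains $Z-t$.
\end{proof}

\subsection{Proof of Theorem A} The main step says that each twist by $H$ gains $\delta$ in codimension.

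\begin{proposition}\label{step}
Let $\cG$ be a coherent sheaf and let $i\ge1$. Assume that
$$\Sigma:=\bigcup_{j\ge1}V^{i+j-1}(\cG(-jH))\ne\hX.$$
Suppose either that $i>\dim B_\delta(H)$, or that $i=\dim B_\delta(H)$ and $(C_\delta)$ holds. Then $\dim V^i(\cG)\le\dim\Sigma-\delta$.
\end{proposition}

\begin{proof}
Otherwise $V^i(\cG)$ has a component $Z$ with $\dim Z+\delta>\dim\Sigma$. By Lemma \ref{sum},
\begin{equation}\label{big}
\dim(Z-T)>\dim\Sigma\quad\text{for every $\delta$--large set $T$.}
\end{equation}

\noindent\underline{Step 1.} We construct $t_1,\dots,t_N\in\hX$ and $s_l\in H^0(H+t_l)$ with two properties:
\begin{itemize}
\item[(a)] $Z-t_I\not\subseteq\Sigma$ for all non--empty $I\subseteq\{1,\dots,N\}$, where $t_I:=\sum_{l\in I}t_l$;
\item[(b)] the common zero scheme $Y$ of the $s_l$ is supported in $B_\delta(H)$.
\end{itemize}
Start with $N=0$ and $Y=X$. Suppose that (a) holds and that there is a point $x\in Y\setminus B_\delta(H)$. Put $\Sigma':=\bigcup_I(\Sigma+t_I)$, where $I$ runs over all subsets, including the empty one. Then $\dim\Sigma'=\dim\Sigma$. By \eqref{big}, the closed set $\{t\mid Z-t\subseteq\Sigma'\}$ does not contain $W_x$. So there is a point $t_{N+1}$ outside it and a section $s_{N+1}$ of $H+t_{N+1}$ with $s_{N+1}(x)\ne0$. Adding this section preserves (a) and strictly shrinks $Y$. The process stops since $X$ is noetherian.

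\smallskip

\noindent\underline{Step 2.} Let $K$ be the Koszul complex of $s_1,\dots,s_N$, so that
$$K^{-j}=\bigoplus_{|I|=j}\cO_X(-jH-t_I).$$
The cohomology sheaves of $\cG\otimes K$ lie in degrees $\le0$ and are supported on $Y$, and $\cH^0(\cG\otimes K)=\cG|_Y$. Since $\dim Y\le i$, we get
\begin{equation}\label{hyper}
\HH^i(\cG\otimes K\otimes L)\cong H^i(\cG|_Y\otimes L)\quad\text{for every line bundle $L$.}
\end{equation}
Let $z\in Z$ be general. By (a), $H^{i+j-1}(\cG(-jH+z-t_I))=0$ whenever $|I|=j\ge1$. Hence $\HH^{i-1}(\cG\otimes K^{<0}\otimes z)=0$, where $K^{<0}=K/K^0$. It follows that $H^i(\cG\otimes z)$ injects into $\HH^i(\cG\otimes K\otimes z)$. By \eqref{hyper} and semicontinuity, $Z\subseteq V^i(\cG|_Y)$. This is a contradiction if $i>\dim B_\delta(H)$.

\smallskip

\noindent\underline{Step 3.} Assume now that $(C_\delta)$ holds, and form $\Sigma'$ with the final $t_1,\dots,t_N$. If $\beta\notin\Sigma'$, then $H^{i+j}(\cG(-(j+1)H+\beta-t_I))=0$ whenever $|I|=j\ge0$. Thus $\HH^i(\cG(-H+\beta)\otimes K)=0$, and \eqref{hyper} gives $V^i(\cG|_Y(-H))\subseteq\Sigma'$. Applying Lemma \ref{top} to $\cG|_Y$, we find a curve $\Gamma$ with $Z-V^0(H|_\Gamma)\subseteq\Sigma'$. This contradicts \eqref{big}.
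\end{proof}

\begin{proof}[Proof of Theorem A]
Let $i_0:=\max\{1,\dim B_\delta(H)+1\}$, and let $\Omega_l:=\bigcup_{i\ge i_0}V^i(\cF((l-i)H))$. Suppose that $\Omega_l\ne\hX$. For $i\ge i_0$ and $\cG=\cF((l+1-i)H)$, the set $\Sigma$ of Proposition \ref{step} is contained in $\Omega_l$. Therefore $\dim\Omega_{l+1}\le\dim\Omega_l-\delta$. Since $\Omega_k\ne\hX$, induction gives $\codim\Omega_l\ge(l-k)\delta+1$ for all $l\ge k$. Finally, $V^i(\cF)\subseteq\Omega_i$ for $i\ge i_0$.
\end{proof}

\subsection{Proof of Theorem B} We first show that $(G'_\delta)$ improves itself.

\begin{proposition}\label{self}
Assume $(G'_\delta)$. If $\cF$ is continuously $k$--regular, then $\dim\Sigma_{k+1}(\cF)\le\dim\Sigma_k(\cF)-\delta$.
\end{proposition}

\begin{proof}
\underline{Step 1.} We show that $\codim\Sigma_l(\cF)>\delta$ for all $l>k$. By induction it is enough to treat $l=k+1$. For $i\ge1$, let $\cC:=\cF((k+1-i)H)[i-1]$. Then $V^j(\cC(-jH))\subseteq\Sigma_k(\cF)$ for all $j\ge1$. Lemma \ref{bundle} gives a continuously $0$--regular bundle $\cE$ with $V^1(\cE)=V^1(\cC)=V^i(\cF((k+1-i)H))$. By $(G'_\delta)$, this locus has codimension greater than $\delta$.

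\smallskip

\noindent\underline{Step 2.} Let $c:=\min\{\codim\Sigma_k(\cF),q+1\}$. By Step 1 we may assume $c\ge2$. Let $S$ be an irreducible complete intersection of ample divisors, of dimension $c-1$. Then $\Sigma_k(\cF)-S\ne\hX$. Let $Z$ be a component of $V^i(\cF((k+1-i)H))$ for some $i\ge1$. By Lemma \ref{spread}, there is a continuously $k$--regular sheaf $\cF'$ with
$$Z-S\subseteq\bigcup_{j=i}^n\Sigma_{k+1+j-i}(\cF').$$
Step 1 for $\cF'$ gives $\dim(Z-S)\le q-1-\delta$. Since $S$ is $(c-1)$--large, Lemma \ref{sum} yields $\dim Z\le q-c-\delta$. This is the assertion; when $\Sigma_k(\cF)=\emptyset$, it says that no such $Z$ exists.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) Clearly $(G_\delta)$ implies $(G'_\delta)$. The converse follows by iterating Proposition \ref{self}, since $V^i(\cF)\subseteq\Sigma_i(\cF)$. Suppose that $(C_\delta)$ fails for a curve $\Gamma$. As $\Lambda_0(\Gamma)=V^0(H|_\Gamma)$, there is a subvariety $S$ of codimension $\delta$ with $\Lambda_0(\Gamma)+S\ne\hX$. By Corollary \ref{test}, $(G'_\delta)$ fails.

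(2) Let $\Gamma$ be a general complete intersection curve of high degree. Then $V^0(H)=V^0(H|_\Gamma)$ by Lemma \ref{lef}, so $B_\delta(H)\ne X$ by Lemma \ref{closed}. Moreover, Proposition \ref{step} now allows us to take $i_0=\max\{1,\dim B_\delta(H)\}$ in the proof of Theorem A.
\end{proof}

\subsection{Two variants} Mustopa's main question is the case $k=1$ alone. The two results below decide it for every surface with $V^1(\cO_X)$ finite, and for every surface of Albanese dimension one. This includes all surfaces with simple Albanese variety. Indeed, in Albanese dimension two, $V^1(\cO_X)$ is a finite union of translates of proper abelian subvarieties (\cite{GL1}, \cite{GL2}).

\begin{corollary}
Assume that $n\ge2$ and that $V^1(\cO_X)$ is finite. Then $\codim V^n(\cF)>\delta$ for all continuously $(n-1)$--regular torsion--free sheaves $\cF$ if and only if $V^0(H)$ is $\delta$--large.
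\end{corollary}

\begin{proof}
Sufficiency follows from Theorem A and Lemma \ref{closed}. Conversely, suppose that $V^0(H)+S\ne\hX$ for some $S$ of codimension $\delta$. By Kodaira vanishing, $\Lambda_{n-1}(X)=V^0(H)\cup V^1(\cO_X)$. So $\Lambda_{n-1}(X)+S\ne\hX$, and Corollary \ref{test} applies.
\end{proof}

\begin{proposition}
Let $X$ be a surface whose Albanese image is a curve $C$, and let $f:X\to C$ be the induced map. Every continuously $1$--regular torsion--free sheaf $\cF$ is GV if and only if $f_*H$ has a subsheaf of positive degree. In that case $V^2(\cF)=\emptyset$.
\end{proposition}

\begin{proof}
The curve $C$ is smooth of genus $q$, the fibres of $f$ are connected, and $\hX=\Pic^0(C)$. We use the fact that tensor products of semistable bundles on $C$ are semistable.

Let $G\subseteq f_*H$ be semistable of positive degree, and suppose that $V^2(\cF)\ne\emptyset$. By Lemma \ref{bundle} we may assume that $\cF$ is locally free. Put $\cE:=\omega_X\otimes\cF^\vee$. After a general twist, $H^1(\cE)=H^0(\cE(H))=0$. The bundle $N:=f_*\cE$ is non--zero and has $H^1(N)=0$, so all its quotient bundles have slope at least $q-1$. The image of the non--zero map $N\otimes G\to f_*(\cE(H))$ therefore has slope greater than $q-1$. It has a section by Riemann--Roch, a contradiction.

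Conversely, assume that the Harder--Narasimhan factors of $f_*H$ have slope $\le0$. The same holds for $R^1f_*\cO_X$, since its dual $f_*\omega_{X/C}$ is nef (\cite{Fuj}). Let $G$ be any of these factors, of slope $-d/r$. Take a connected \'etale cover $\pi:C'\to C$ of degree $r$ and a point $p\in C'$. Then $G$ embeds in $G\otimes\pi_*\cO_{C'}(dp)$, which is semistable of degree zero. Let $G'$ be the direct sum of $\cO_C$ and all these degree zero bundles. Since $G'$ is semistable, Faltings' criterion \cite{Fal} gives a bundle $N\ne0$ with $H^0(G'\otimes N)=H^1(G'\otimes N)=0$. In particular $N$ has no cohomology, and
$$H^0(N\otimes f_*H)=H^0(N\otimes R^1f_*\cO_X)=0.$$
By the Leray sequence and duality, $\cF:=\omega_X\otimes f^*N^\vee$ is $1$--regular. But $-V^2(\cF)=V^0(N)$ is the support of the theta divisor of $N$, whose class is $\operatorname{rk}(N)$ times the principal polarization. So $\cF$ is not GV.
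\end{proof}

\section{Optimality of the bounds}\label{examples}

\subsection{A construction} Let $R$ be a smooth projective variety and let $\cV$ be a bundle of rank $r\ge0$ on $R$. Put
$$P:=\PP(\cV\oplus\cO_R^{\oplus n+1}),\qquad H:=\cO_P(1),\qquad e:=\dim R+r.$$
The map $\cV\to H$ vanishes exactly along $P_0:=R\times\PP^n$, which has codimension $r$. Fix a very ample $M$ on $P$ and an integer $d\gg0$. Let $X$ be the intersection of $e$ general members of $|dM|$. It is smooth of dimension $n\geq2$, and $\hX=\Pic^0(R)$ by the Lefschetz theorem. We take $d$ so large that Lemma \ref{lef} applies to the finitely many line bundles used below.

\begin{lemma}
The restriction of $H$ to $X$ is ample and globally generated.
\end{lemma}

\begin{proof}
The map $\cO^{\oplus n+1}\to H$ is surjective away from $\PP(\cV)$, which has codimension $n+1$ or is empty, and so misses $X$. It remains to see that the resulting morphism $X\to\PP^n$ is finite. Its fibre over $y$ is $X\cap P_y$, where $P_y\cong\PP(\cV\oplus\cO_R)$ has dimension $e$. Let $X_j$ be the intersection of the first $j<e$ divisors, and assume that $\dim(X_j\cap P_y)\le e-j$ for all $y$. Containing a given positive--dimensional subvariety imposes at least $d+1>n$ conditions on $|dM|$. As $y$ varies in dimension $n$, a general member contains no $(e-j)$--dimensional component of any $X_j\cap P_y$. We conclude by induction on $j$.
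\end{proof}

\subsection{Proof of Theorem C} We make three choices of $(R,\cV)$. In (1) and (2) it suffices to treat one value of $i$ at a time, since we can take direct sums.

\subsubsection{Proof of (1)} Let $R=A$ be an abelian variety of dimension $q$, and let $T\subseteq\hat A$ be a smooth irreducible complete intersection of ample divisors, of dimension $\delta$. Let $\cP$ be the Poincar\'e bundle on $A\times T$. For $L$ sufficiently ample on $T$, the complex $\cN:={\bf R}p_{A*}(\cP\otimes p_T^*L)$ is a bundle of rank greater than $n$. Take $\cV:=\cN^\vee$, so that $X\cap P_0=\emptyset$.

A point $x\in X$ over $a\in A$ gives a non--zero map $\cV_a\to H_x$, hence a non--zero $\sigma\in\cN_a=H^0(T,\cP_a\otimes L)$ up to scale. For $t\in T$, the dual of evaluation at $t$ gives a map $t^{-1}\to\cV\to H$. This section of $H+t$ vanishes at $x$ if and only if $\sigma(t)=0$. Hence $T\subseteq W_x$, and $B_\delta(H)=\emptyset$.

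Let $T^{(l)}$ be the sum of $l$ copies of $T$, with $T^{(0)}=\{0\}$. By the K\"unneth formula, $\cN^{\otimes l}$ is the derived push--forward of a line bundle on $A\times T^l$ that restricts to $t_1+\dots+t_l$ on $A\times\{(t_1,\dots,t_l)\}$. A non--trivial element of $\hat A$ has no cohomology. Together with Serre duality, this shows that $\cV^{\otimes l}\otimes\beta$ has no cohomology unless $\beta\in T^{(l)}$. Symmetric powers are summands of tensor powers. So, for $m\ge0$, the bundle $mH+\beta$ has no cohomology on $P$ unless $\beta\in\bigcup_{l\le m}T^{(l)}$. For $-n\le m<0$ it has no cohomology at all.

Cut $X$ by further general members of $|dM|$ to obtain $Y$ of dimension $i$. By Lemma \ref{lef}, $\dim\Lambda_k(Y)\le(i-k)\delta$. Corollary \ref{test} therefore applies to any subvariety $S$ of codimension $(i-k)\delta+1$. In view of Theorem A, the resulting bundle gives equality in \eqref{bound}.\qed

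\subsubsection{Proof of (2)} Let $R=A$ again, and let $\cV:=\Theta^{\oplus n-b}$ with $\Theta$ very ample. Every $\Theta+\beta$ is globally generated, so every $H+\beta$ is generated away from $P_0$. Hence $B_q(H)\subseteq X\cap P_0$, which has dimension $b$.

For $1\le i\le b$, cut $X\cap P_0$ by general members of $|dM|$ to obtain $Y$ of dimension $i$. This is a complete intersection in $P_0=A\times\PP^n$, on which $H$ is the pull--back of $\cO_{\PP^n}(1)$. Lemma \ref{lef} and the K\"unneth formula give $\Lambda_0(Y)\subseteq\{0\}$. So Corollary \ref{test} applies to any prime divisor $S$. Finally, Theorem A with $i=b$ forces $\dim B_1(H)\ge b$.\qed

\subsubsection{Proof of (3)} Let $R_0$ be the blow--up of $\PP^2$ at the base points of a general pencil of quartics, and let $F$ be the class of a fibre of $R_0\to\PP^1$. Then $V:=H^0(F)$ is a base--point free pencil, $h^2(F)=0$ and $\chi(F)=-1$. Thus $h^1(F)=3$. The universal extension
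$$0\to F\to\cU\to\cO_{R_0}^{\oplus3}\to0$$
satisfies $H^0(\cU)=V$ and $H^0(\cU(-F))=\mathbb{C}$. Let $\theta$ be a line bundle of degree $2$ on an elliptic curve $E$. Take $R:=R_0\times E$, $\cV:=\cU\boxtimes\theta$ and $n\in\{2,3\}$. Then $q=1$. Since $r=4>n$, the map $\cV\to H$ is surjective on $X$. The inclusion $F\boxtimes\theta\subseteq\cV$ gives a section $\xi$ of $H-F-\theta$, which cuts out a non--zero effective divisor $\Delta\subseteq X$.

\smallskip

\noindent\underline{Step 1.} We show that $B_1(H)=\Delta$ and that $(C_1)$ holds. Computing on $P$ and using Lemma \ref{lef}, we find
\begin{equation}\label{e1}
H^0(X,H+\beta)=\xi\cdot V\cdot H^0(\theta+\beta)\quad\text{for }\beta\ne0.
\end{equation}
As $F+\theta+\beta$ is globally generated, this gives $B_1(H)=\Delta$.

Let $\Gamma\subseteq X$ be a curve and let $\beta\in\hX$. If $\xi|_\Gamma\ne0$, then the product of $\xi$ with a general section of $F+\theta+\beta$ is non--zero on $\Gamma$. If $\xi|_\Gamma=0$, then $\cV|_\Gamma\to H|_\Gamma$ factors through a surjection from $\theta^{\oplus3}$, so $(H+\beta)|_\Gamma$ is globally generated. In both cases $V^0(H|_\Gamma)=\hX$.

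For $n=2$, Theorem B now gives $(G_1)$, and we have the required surface.

\smallskip

\noindent\underline{Step 2.} Let $n=3$. Consider on $X$ the Koszul complex of the pencil $\xi V\subseteq H^0(H-\theta)$,
$$K:=[\,\cO_X(2\theta-2H)\to V\otimes\cO_X(\theta-H)\to\cO_X\,],$$
placed in degrees $-2,-1,0$. We claim that
\begin{equation}\label{claim}
\HH^{1-j}(K(jH+\beta))=0\quad\text{for all $j\ge1$ and $\beta\ne0$.}
\end{equation}
Again by computing on $P$, we have on $X$
\begin{gather}
H^1(\theta+\beta)=H^1(2\theta+\beta)=H^2(2\theta-H+\beta)=0,\label{e2}\\
H^0(H-F+\theta+\beta)=\xi\cdot H^0(2\theta+\beta).\label{e3}
\end{gather}
The case $j=1$ follows from \eqref{e1}, \eqref{e2} and the hypercohomology spectral sequence. The first map of $K$ is injective. This settles $j\ge3$, and identifies the group for $j=2$ with $H^0(\cH^{-1}(K)(2H+\beta))$. Since $V$ is base--point free, the kernel of the second map of $K$ is $\cO_X(\theta-H-F)$. We get an exact sequence
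$$0\to\cO_X(2\theta+\beta)\xrightarrow{\ \xi\ }\cO_X(H-F+\theta+\beta)\to\cH^{-1}(K)(2H+\beta)\to0.$$
By \eqref{e2} and \eqref{e3}, the last term has no sections. This proves \eqref{claim}.

On the other hand $\HH^0(K)\ne0$, because the image of $1\in H^0(\cO_X)$ survives under $K\to\cO_\Delta$. Now let $\cC:=\omega_X\otimes K^\vee[2]$. It lies in degrees $\le0$, and Serre duality gives $\HH^j(\cC\otimes L^{-1})\cong\HH^{1-j}(K\otimes L)^\vee$ for every line bundle $L$. Therefore $V^j(\cC(-jH))\subseteq\{0\}$ for all $j\ge1$, while $0\in V^1(\cC)$. Lemma \ref{bundle} yields a continuously $0$--regular bundle $\cE$ with $V^1(\cE)\ne\emptyset$. As $q=1$, this violates $(G_1)$.\qed

\section{Applications}\label{appl}

\begin{proof}[Proof of Corollary D]
By Theorem A, it suffices to show that the relevant $B_\delta(H)$ is empty. Fix $x\in X$.

(1) Write $a=\alb_X$. By Kawamata--Viehweg vanishing, $H^j(H+a^*L)=0$ for all $j>0$ and all nef $L$ on $\Alb(X)$. Hence $R^ja_*H=0$ and $V^j(a_*H)=\emptyset$ for $j>0$. In particular $a_*H$ is M--regular. An M--regular sheaf on an abelian variety is continuously globally generated (\cite[Proposition 2.13]{PP1}). That is, for every non--empty open $U\subseteq\hX$, the map
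$$\bigoplus_{\beta\in U}H^0(a_*H\otimes\beta)\otimes\beta^{-1}\to a_*H$$
is surjective. So is $a^*a_*H\to H$. Hence every such $U$ contains some $\beta$ with $H+\beta$ generated at $x$, and $W_x=\hX$.

(2) Let $f:X\to C$ be the projection. The morphism $\phi$ defined by $|H|$ is finite and embeds each fibre $F_p$ as a linear space. By finiteness, $\phi(x)\notin\phi(F_p)$ for some $p\in C$. Then $H-F_p$ is generated at $x$, and so is $H+f^*(p'-p)$ for every $p'\ne f(x)$. Thus $W_x$ contains an Abel--Jacobi curve, which is $1$--large by Example \ref{large} (ii).

(3) Let $X=\prod C_j$ and $H=L_1\boxtimes\dots\boxtimes L_n$. A sum of pull--backs of general effective divisors of degree $\deg L_j$ misses $x$. Hence $W_x$ contains a translate of the sum of $d$ copies of the product of the Abel--Jacobi images of the $C_j$. If $X=C^{(n)}$, a sum of $d$ general divisors of the form $p+C^{(n-1)}$ misses $x$. Hence $W_x\subseteq\hX\cong\Pic^0(C)$ contains a translate of the sum of $d$ copies of the Abel--Jacobi curve. In both cases $W_x$ is $\min\{d,q\}$--large by Example \ref{large} (ii) and (iii).
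\end{proof}

\end{document}
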